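\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\vect}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{An Elementary Proof of Closure for Symbolic Determinants
under Rank One Restriction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the polynomials $\det(A_0+\sum_{i=1}^n A_ix_i)$ in which
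$A_1,\ldots,A_n$ have rank one. Chatterjee, Ghosh, Gurjar and
Raj~\cite{CGGR23} proved that a limit of such polynomials is again of this form.
Their proof rests on Murota's weight splitting theorem for valuated matroid
intersection.

We give a short, self-contained proof that uses no matroid theory and no
min-max theorem. If the limit is nonzero, then a change of bases removes all
poles from the matrices, and the limit can be taken entry by entry. The bases
come from a shortest cycle argument and Cramer's rule. The proof works over
every field, needs no separate treatment of $A_0$, and preserves the size of the
matrices.
\end{abstract}

\section{Introduction}

A determinantal representation of a polynomial $f\in\F[x_1,\ldots,x_n]$ is an
identity $f=\det(A_0+\sum_{i=1}^n A_ix_i)$ with square matrices $A_i$ over $\F$.
The families with representations of polynomial size form the class $\VBP$. In an
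\emph{approximate} representation, the entries of the $A_i$ are rational
functions of a parameter $\e$, and the determinant only has to tend to $f$ as
$\e\to0$. The entries may have poles at $\e=0$ that cancel in the determinant.
Whether this freedom enlarges $\VBP$ is a basic question in geometric complexity
theory~\cite{MS01}.

Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR23} showed that approximation does
not help when $A_1,\ldots,A_n$ have rank one (see also the
survey~\cite[Section~4.5]{DL25}). They first remove $A_0$ by passing to larger
matrices. Each coefficient of the determinant then becomes a product of maximal
minors of two matrices, and the orders in $\e$ of these minors form two valuated
matroids~\cite{DW92}. Murota's weight splitting theorem~\cite{Mur96} gives a
scaling after which the two factors converge separately. Finally, each limit is
realized as the vector of maximal minors of a matrix over $\F$.

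A second route is implicit in earlier work of Hirai~\cite{Hir19}. He proved a
duality theorem for the degree of the Dieudonn\'e determinant, and showed that in
the rank one case this is the degree of the ordinary
determinant~\cite[Theorem~5.2]{Hir19}. With $t=1/\e$, these results give a change
of bases that removes the poles. That route depends on the min-max formula for
the rank of a symbolic matrix with rank one coefficients, a form of the linear
matroid intersection theorem (see~\cite{Lov89} and~\cite[Theorem~5.1]{Hir19}). So
both arguments draw on a duality theorem for matroid intersection.

\paragraph*{Our Results.}
We prove the closure theorem from the basic properties of the determinant alone.
The contribution is the proof, which gives the theorem in the following form.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and $n,r\geq1$. Let
$A_0,A_1,\ldots,A_n\in\F(\e)^{r\times r}$ satisfy $\rank(A_i)\leq1$ for
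$1\leq i\leq n$, and suppose that
$f=\lim_{\e\to0}\det(A_0+\sum_{i=1}^nA_ix_i)$ exists. Then:
\begin{enumerate}
\item[(a)] $f=\det(B_0+\sum_{i=1}^nB_ix_i)$ for some
$B_0,\ldots,B_n\in\F^{r\times r}$ with $\rank(B_i)\leq\rank(A_i)$ for all
$0\leq i\leq n$. In particular, $B_0=0$ if $A_0=0$.
\item[(b)] $f=\det(B'_0+\sum_{i=1}^nB'_ix_i)$ for some
$B'_0,\ldots,B'_n\in\F^{(n+r)\times(n+r)}$ such that $B'_1,\ldots,B'_n$ have rank
exactly one.
\end{enumerate}
\end{theorem}

Theorem~1.1 of~\cite{CGGR23} consists of part~(b) and the case $A_0=0$ of
part~(a), for $\F=\R$ or $\CC$. Here part~(b) follows from part~(a) by padding.

\begin{remark}
In part (a), $B_i$ has rank exactly one whenever $x_i$ occurs in $f$. For the
other variables, the zero matrix has to be allowed at size $r$, both here and
in~\cite{CGGR23}. For example, with $r=1$, the limit of $x_1+\e x_2$ forces
$B_2=0$.
\end{remark}

\paragraph*{Closure of a principal minor map.}
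We also recover the application to principal minors given in~\cite{CGGR23}. We
state it in terms of approximation, so that it makes sense over every field.

\begin{corollary}\label{cor:minors}
Let $1\leq k\leq n$, and let $A\in\F(\e)^{n\times n}$ have rank at most $k$. If
all $k\times k$ principal minors of $A$ have limits as $\e\to0$, then these limits
are the corresponding principal minors of a matrix $B\in\F^{n\times n}$ of rank at
most $k$.
\end{corollary}

\paragraph*{Proof idea of the main result.}
Move the origin to a point where $f$ is nonzero, and divide the symbolic matrix
by its value at that point. It takes the form $I+\sum_iT_iy_i$ with
$T_i=\vect u_i\vect v_i^T$. The coefficients of its determinant are the principal
minors of the matrix $C=(\vect v_i^T\vect u_j)_{i,j}$, so these minors have no
pole. Two steps remain.
\begin{enumerate}
\item No product of entries of $C$ around a cycle has a pole. Indeed, the pole of
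a shortest offending cycle would survive in the principal minor on its vertices
(Lemma~\ref{lem:cycles}).
\item In a product of the matrices $T_i$, a repeated factor can be removed at the
cost of one such cycle product. So, up to scalars without a pole, the $T_i$ map a
finite spanning set of vectors into itself. In a basis of ``largest volume''
chosen from this set, no $T_i$ has a pole (Lemma~\ref{lem:basis}).
\end{enumerate}
After that, we put $\e=0$.

These steps have precedents. Rank one symbolic determinants are reduced to
principal minors in~\cite{ACGGRS26}, for the purpose of learning them. The
statement of the first step is essentially due to Lin and
Sturmfels~\cite[Proposition~7]{LS09}, who showed over $\CC$ that cycle products
are integral over the ring generated by the principal minors (see~\cite{GH26} for
a related result over commutative rings). Their proof decomposes products of two
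or three cycles on the same vertex set into shorter cycles. We replace that
analysis by one triangular determinant. Choosing a shortest violating cycle to
prevent cancellation is a familiar device in matroid optimization; see, for
example,~\cite{Mur96,BLPS22}. The second step is an explicit version of the
classical argument that a bounded semigroup of matrices over a discretely valued
field preserves a lattice. None of these works is used as a black box below.

\paragraph*{Discussion.}
The same closure question for rank two is raised in~\cite{CGGR23}. Our method
does not extend to it, because Lemma~\ref{lem:basis} fails. A well-known space of
nilpotent matrices shows this. Let $E_{ij}$ denote the $3\times3$ matrix units,
and take $T_1=(E_{12}+E_{23})/\e$ and $T_2=(E_{21}-E_{32})/\e$. Then
$\det(I+T_1y_1+T_2y_2)=1$. However, $T_1T_2$ has characteristic polynomial
$\lambda^3-\e^{-4}\lambda$, so in every basis $T_1$ or $T_2$ has a pole.

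\section{Preliminaries and Notations}

Throughout, $\F$ is an arbitrary field and $[n]=\{1,\ldots,n\}$. The $r\times r$
identity matrix is $I_r$, and its columns are $\vect e_1,\ldots,\vect e_r$. For a
square matrix $C$, we write $C[i,j]$ for an entry and $C[S]$ for the principal
submatrix indexed by $S$. The empty determinant is $1$.

\paragraph*{Regular functions.}
A nonzero $h\in\F(\e)$ can be written as $\e^mp/q$ with $p,q\in\F[\e]$ and
$p(0),q(0)\neq0$. We set $\val(h)=m$ and $\val(0)=+\infty$, so that
$\val(gh)=\val(g)+\val(h)$. Call $h$ \emph{regular} if $\val(h)\geq0$, that is, if
it has no pole at $\e=0$. Its \emph{limit} $\lim_{\e\to0}h$ is then its value at
$\e=0$. Over $\R$ and $\CC$, this agrees with the usual notion of limit. If $h$ is
not regular, then $1/h$ is regular and has limit $0$.

A vector, matrix or polynomial is regular if all its entries or coefficients are.
The regular functions form a ring, and the limit is a ring homomorphism to $\F$.
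In particular, the minors of a regular matrix tend to the minors of its limit.

\paragraph*{Cycles.}
Let $C$ be an $n\times n$ matrix. A \emph{cycle} of length $k\geq1$ is a sequence
$(i_1,\ldots,i_k)$ of distinct elements of $[n]$. Its \emph{cycle product} is
\[
C[i_1,i_2]\,C[i_2,i_3]\cdots C[i_k,i_1],
\]
which for $k=1$ means $C[i_1,i_1]$. Conjugating $C$ by an invertible diagonal
matrix changes neither its cycle products nor its principal minors.

\begin{observation}\label{obs:minors}
Let $U,V$ be $r\times n$ matrices over a field, with columns
$\vect u_1,\ldots,\vect u_n$ and $\vect v_1,\ldots,\vect v_n$. Let $C=V^TU$, so
that $C[i,j]=\vect v_i^T\vect u_j$. Then
\[
\det\Big(I_r+\sum_{i=1}^n\vect u_i\vect v_i^T\,y_i\Big)
=\sum_{S\subseteq[n]}\det(C[S])\prod_{i\in S}y_i .
\]
\end{observation}
\begin{proof}
With $Y=\diag(y_1,\ldots,y_n)$, the left side is $\det(I_r+UYV^T)$. By Sylvester's
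identity $\det(I+GH)=\det(I+HG)$, it equals $\det(I_n+YC)$. Expanding by linearity
in each row gives the right side.
\end{proof}

\section{Proof of the closure results}

We need two lemmas. The first passes from principal minors to individual cycles.

\begin{lemma}\label{lem:cycles}
If all principal minors of $C\in\F(\e)^{n\times n}$ are regular, then so are all
its cycle products.
\end{lemma}
\begin{proof}
Suppose not, and take a shortest cycle whose product $\gamma$ is not regular. Its
length $k$ is at least $2$, since the diagonal entries are principal minors. After
restricting to a principal submatrix and relabeling, we may assume that $C$ is
$k\times k$ and that the cycle is $(1,2,\ldots,k)$. Put $d_1=1$ and
$d_{i+1}=d_i\,C[i,i+1]$ for $i<k$; these are nonzero because $\gamma\neq0$.
Replacing $C$ by $DCD^{-1}$, where $D=\diag(d_1,\ldots,d_k)$, we get
\[
C[1,2]=C[2,3]=\cdots=C[k-1,k]=1,\qquad C[k,1]=\gamma .
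\]
Every other position $(i,j)$ lies on a shorter cycle, whose product is regular.
\begin{itemize}
\item If $j\leq i$ and $(i,j)\neq(k,1)$, the cycle $(j,j+1,\ldots,i)$ has product
$C[i,j]$. So $C[i,j]$ is regular.
\item If $j\geq i+2$, the cycle $(1,\ldots,i,j,\ldots,k)$ has product
$\gamma\,C[i,j]$. Since $1/\gamma$ has limit $0$, so does $C[i,j]$.
\end{itemize}
Now divide the last row of $C$ by $\gamma$. The resulting matrix is regular, and
its limit has the form
\[
\left[\begin{array}{c|cccc}
\ast&1&0&\cdots&0\\
\ast&\ast&1&\cdots&0\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
\ast&\ast&\ast&\cdots&1\\ \hline
1&0&0&\cdots&0
\end{array}\right].
\]
Expanding along the last row shows that $\det(C)/\gamma$ has limit $\pm1$. But
$\det(C)$ is regular, so $\det(C)/\gamma$ has limit $0$. This is a contradiction.
\end{proof}

The second lemma finds a basis in which the poles disappear.

\begin{lemma}\label{lem:basis}
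Let $T_1,\ldots,T_n\in\F(\e)^{r\times r}$ have rank at most one. If the polynomial
$\det(I_r+\sum_{i=1}^nT_iy_i)$ is regular, then there is an invertible
$Q\in\F(\e)^{r\times r}$ such that $Q^{-1}T_iQ$ is regular for all $i\in[n]$.
\end{lemma}
\begin{proof}
Write $T_i=\vect u_i\vect v_i^T$ and $C[i,j]=\vect v_i^T\vect u_j$. By
Observation~\ref{obs:minors} and Lemma~\ref{lem:cycles}, all cycle products of $C$
are regular. Consider the finite set of vectors
\[
W=\{\,T_{i_1}\cdots T_{i_k}\vect e_j \;:\; j\in[r],\ k\geq0,\
i_1,\ldots,i_k\in[n]\text{ distinct}\,\}.
\]
For every $i\in[n]$ and $\vect w=T_{i_1}\cdots T_{i_k}\vect e_j\in W$, the vector
$T_i\vect w$ is a regular scalar times an element of $W$. Indeed, if $i$ is not
among $i_1,\ldots,i_k$, then $T_i\vect w\in W$. If $i=i_m$, then
\[
T_{i_m}T_{i_1}\cdots T_{i_m}
=\vect u_{i_m}(\vect v_{i_m}^T\vect u_{i_1})\cdots
(\vect v_{i_{m-1}}^T\vect u_{i_m})\,\vect v_{i_m}^T
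=\gamma\,T_{i_m},
\]
where $\gamma$ is the product of the cycle $(i_1,\ldots,i_m)$. Hence
$T_i\vect w=\gamma\,T_{i_m}\cdots T_{i_k}\vect e_j$.

Among all $r\times r$ matrices with columns in $W$, choose $Q$ with
$\val(\det Q)$ minimum. It is invertible, because $I_r$ is a candidate. For
$\vect w\in W$, Cramer's rule writes each entry of $Q^{-1}\vect w$ as
$\det Q'/\det Q$, where $Q'$ is $Q$ with one column replaced by $\vect w$. Since
$Q'$ is also a candidate, $Q^{-1}\vect w$ is regular. Each column of $T_iQ$ is a
regular scalar times an element of $W$, so $Q^{-1}T_iQ$ is regular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $g=\det(A_0+\sum_{i=1}^nA_ix_i)$. By hypothesis, $g$ is regular and has limit
$f$.

\medskip
\noindent\textit{Part (a).}
If $f=0$, take every $B_i$ to be zero. Otherwise, choose $\vect a\in\F^n$ with
$f(\vect a)\neq0$. (Such a point exists even over a finite field. Since
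$\rank(A_i)\leq1$, the polynomial $g$ is multilinear, and hence so is $f$. A
nonzero multilinear polynomial cannot vanish on all of $\{0,1\}^n$.)

Let $M=A_0+\sum_{i=1}^na_iA_i$. Then $\det M=g(\vect a)$ has a nonzero limit, so
$M$ is invertible and both $g(\vect a)$ and $1/g(\vect a)$ are regular. The
matrices $T_i=M^{-1}A_i$, for $i\in[n]$, have rank at most one, and
\[
\det\Big(I_r+\sum_{i=1}^nT_iy_i\Big)=\frac{g(\vect a+\vect y)}{g(\vect a)}
\]
is regular. Take $Q$ from Lemma~\ref{lem:basis}, and set
\[
\Delta=\diag(g(\vect a),1,\ldots,1),\qquad P=\Delta\,Q^{-1}M^{-1}.
\]
Then $\det P\cdot\det Q=1$, and the matrices
\[
PA_iQ=\Delta\,Q^{-1}T_iQ\quad(i\in[n]),\qquad
PA_0Q=\Delta-\sum_{i=1}^na_i\,PA_iQ
\]
are all regular. Let $B_i=\lim_{\e\to0}PA_iQ$ for $0\leq i\leq n$. Taking limits in
$g=\det(PA_0Q+\sum_{i=1}^nPA_iQ\,x_i)$ gives
\[
f=\det\Big(B_0+\sum_{i=1}^nB_ix_i\Big).
\]
A minor that vanishes for $PA_iQ$ also vanishes for $B_i$, so
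$\rank(B_i)\leq\rank(A_i)$.

\medskip
\noindent\textit{Part (b).}
Let $B'_0$ be block diagonal with blocks $B_0$ and $I_n$. For $i\in[n]$, if
$B_i\neq0$, let $B'_i$ be block diagonal with blocks $B_i$ and $0$. If $B_i=0$, let
$B'_i$ have a $1$ in position $(1,r+1)$ and zeros elsewhere. Each of
$B'_1,\ldots,B'_n$ has rank exactly one. The matrix $B'_0+\sum_iB'_ix_i$ is block
upper triangular with diagonal blocks $B_0+\sum_iB_ix_i$ and $I_n$, so its
determinant is $f$. \qed

\subsection{Proof of Corollary~\ref{cor:minors}}

Write $A=V^TU$ with $U,V\in\F(\e)^{k\times n}$. Comparing the terms of degree $k$
in Observation~\ref{obs:minors}, with $r=k$, gives
\begin{equation}\label{eq:top}
\det\Big(\sum_{i=1}^n\vect u_i\vect v_i^T\,y_i\Big)
=\sum_{|S|=k}\det(A[S])\prod_{i\in S}y_i .
\end{equation}
The right side has a limit. By Theorem~\ref{thm:main}(a) with $A_0=0$, this limit
equals $\det(\sum_i\widehat{\vect u}_i\widehat{\vect v}_i^{\,T}y_i)$ for some
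$\widehat{\vect u}_i,\widehat{\vect v}_i\in\F^k$. Let $\widehat U$ and
$\widehat V$ have these vectors as columns, and put
$B=\widehat V^{\,T}\widehat U$. Then $\rank(B)\leq k$. Applying~\eqref{eq:top} to
$\widehat U,\widehat V$ and comparing coefficients, we get
$\det(B[S])=\lim_{\e\to0}\det(A[S])$ for every $S$ of size $k$. \qed

\end{document}
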